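\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sh}{\mathcal S}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title{On the large-scale geometry of the outer automorphism group of a graph product of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when $\Out W$ is relatively hyperbolic, for $W$ any graph product of finite abelian groups, and in particular for any right-angled Coxeter group. The answer comes from a dichotomy which can be read from the defining graph: either $\Out W$ has a subgroup of finite index which is an explicit graph product of finite cyclic groups, or $\Out W$ is thick of order at most one. We deduce criteria for $\Out W$ to be word hyperbolic or virtually free, and for $\Aut W$ to be relatively hyperbolic.
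\end{abstract}

\section{Introduction}

Graph products of groups were introduced by Green \cite{Green}. Those with finite abelian vertex groups include the right-angled Coxeter groups, and their outer automorphism groups vary widely. For a free product of $n$ groups of order two, for instance, the outer automorphism group is finite when $n=2$, is virtually free when $n=3$, and is not relatively hyperbolic when $n\geq4$ \cite{Das}. This article decides, for every defining graph, whether the outer automorphism group is relatively hyperbolic. We use that term for an infinite group which is hyperbolic relative to a finite, possibly empty, collection of proper subgroups.

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and assign a prime power $m(v)>1$ to each vertex. Put
\[
W=W(\Gamma)=\langle V\mid v^{m(v)}\ (v\in V),\ [u,v]\ (u,v\text{ adjacent})\rangle .
\]
Splitting vertices into cliques puts any graph product of finite abelian groups in this form. The right-angled Coxeter groups are those with $m\equiv2$. We identify a subset $\Omega\subseteq V$ with the full subgraph that it spans, and write $W(\Omega)$ for the subgroup that it generates. The link of $v$ is $L_v$, its star is $S_v=L_v\cup\{v\}$, and $\CC_v$ is the set of connected components of $\Gamma\setminus S_v$.

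\begin{defn}[Double SIL]
For distinct non-adjacent vertices $u,v$, the members of $\Sh(u,v):=\CC_u\cap\CC_v$ are the \emph{shared components} of the pair. The pair is a \emph{SIL} if it has a shared component, and a \emph{double SIL} if it has at least two. A \emph{SIL component} is a shared component of some pair. For such a component $C$ we put
\[
\Lambda(C):=\{v\in V\mid C\in\CC_v\}.
\]
\end{defn}

Equivalently, the shared components are the components of $\Gamma\setminus(L_u\cap L_v)$ which contain neither $u$ nor $v$. SILs, or separating intersections of links, were introduced by Gutierrez, Piggott and Ruane \cite{GPR}, who proved that $\Out W$ is finite exactly when there are none. When there are no double SILs, we build a new graph from the SIL components.

\begin{defn}[The graph $\Gamma^\sharp$]\label{Sharp}
Suppose that $\Gamma$ has no double SIL.
\begin{enumerate}
\item A \emph{tripod} is a possibly empty set $N\subseteq V$ such that $\Gamma\setminus N$ has exactly three components, each containing a vertex adjacent to every vertex of $N$. These components are the \emph{legs} of $N$. We write $\Gamma_N$ for the subgraph spanned by all vertices adjacent to every vertex of $N$.
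\item A SIL component $C$ is \emph{solitary} if it is not a leg of a tripod. We then write $\Gamma_C$ for the graph obtained from $\Lambda(C)$ by deleting the vertices adjacent to all other vertices of $\Lambda(C)$.
\end{enumerate}
The tripods and the solitary components are the \emph{pieces} of $\Gamma$. The graph $\Gamma^\sharp$ is the join of disjoint copies of the graphs $\Gamma_P$, one for each piece $P$. Its vertices keep the orders that they have in $\Gamma$.
\end{defn}

Our main result is the following dichotomy. Thickness, in the sense of Behrstock, Dru\c{t}u and Mosher \cite{BDM}, is an obstruction to relative hyperbolicity. It is recalled in \S\ref{DoubleSection}.

\begin{thm}\label{Main}
Let $W=W(\Gamma)$ be a graph product of finite abelian groups.
\begin{enumerate}
\item If $\Gamma$ has no double SIL, then $\Out W$ has a subgroup of finite index isomorphic to $W(\Gamma^\sharp)=\prod_P W(\Gamma_P)$.
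\item If $\Gamma$ has a double SIL, then $\Out W$ contains $\Z^2$, is thick of order at most one, and has at most quadratic divergence.
\end{enumerate}
\end{thm}

The classification follows.

\begin{thm}\label{RelHyp}
The group $\Out W$ is relatively hyperbolic if and only if $\Gamma$ has no double SIL and one of the following holds:
\begin{enumerate}
\item the SIL components of $\Gamma$ are the three legs of a single tripod;
\item $\Gamma$ has exactly one SIL component $C$, and $W(\Lambda(C))$ is relatively hyperbolic.
\end{enumerate}
In the first case $\Out W$ is virtually free.
\end{thm}

Whether $W(\Lambda(C))$ is relatively hyperbolic can be read from the graph $\Lambda(C)$; see \cite{BHS} for right-angled Coxeter groups and \cite{Genevois} in general. Two stronger forms of negative curvature have shorter criteria.

\begin{cor}\label{Hyp}
The following are equivalent:
\begin{enumerate}
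\item $\Out W$ is word hyperbolic;
\item $\Out W$ does not contain $\Z^2$;
\item $\Gamma$ has no double SIL and $\Gamma^\sharp$ has no induced cycle of length four.
\end{enumerate}
Further, $\Out W$ is virtually free if and only if $\Gamma$ has no double SIL and $\Gamma^\sharp$ has no induced cycle of length at least four.
\end{cor}

In \S\ref{Applications} we also show that the alternative ``thick or relatively hyperbolic'' passes from right-angled Coxeter groups to their outer automorphism groups (Corollary \ref{Alternative}), and we treat $\Aut W$ (Corollary \ref{AutCor}). The first case of Theorem \ref{Main} admits no further restriction: every graph product of finite abelian groups occurs there, up to commensurability (Proposition \ref{Realize}).

The closest earlier result is that of Das \cite{Das}, who proved thickness for the outer automorphism group of a free product of at least four finite groups. For abelian factors, this is the case of Theorem \ref{Main}(2) in which $\Gamma$ is a disjoint union of cliques. Behrstock, Dru\c{t}u and Mosher \cite{BDM} proved that $\Out F_n$ is thick for $n\geq3$, and we follow their method of chaining commuting elements. Kim, Oh and Tranchida \cite{KOT} treated relative hyperbolicity for automorphism groups of right-angled Artin groups, and Baik and Kim \cite{BK} used SILs to study acylindrical hyperbolicity in that setting. For right-angled Coxeter groups, Sale and Susse \cite{SS} proved that $\Out W$ is large or virtually abelian; tripods are a case of their flexible SILs. To our knowledge, none of the three criteria above was known for general $\Gamma$, even with $m\equiv 2$.

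The article is organized as follows. In \S\ref{Prelim} we collect the facts that we quote and some elementary lemmas. In \S\ref{TwoLetters} we describe the subgroups determined by two vertices. The two parts of Theorem \ref{Main} are proved in \S\ref{NoDoubleSection} and \S\ref{DoubleSection}. The remaining results are deduced in \S\ref{Applications}, and Appendix \ref{Example} contains a family of examples.

\section{Preliminaries}\label{Prelim}

This section fixes notation for partial conjugations and records when two of them commute.

We use the following standard facts \cite{Green}. The subgroup $W(\Omega)$ is the graph product defined by $\Omega$. The centralizer of a vertex $v$ is $W(S_v)$. The center of $W$ is generated by the vertices adjacent to all others.

Let $K$ be a union of members of $\CC_v$. The \emph{partial conjugation} $\chi_{v,K}$ sends $x$ to $v^{-1}xv$ for each vertex $x\in K$, and fixes the other vertices. We call $v$ its \emph{operating letter}. Let $\Aut^0W$ be the group of automorphisms which send each vertex to a conjugate of itself.

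\begin{thm}[\cite{Tits}, {\cite[Theorem 4.1]{Laurence}}, \cite{GPR}]\label{Generation}
The group $\Aut^0W$ has finite index in $\Aut W$ and is generated by the partial conjugations.
\end{thm}

\begin{thm}[\cite{GPR}]\label{Retraction}
For each $\Omega\subseteq V$ there is an endomorphism $r_\Omega$ of $\Aut^0W$ which fixes $\chi_{v,K}$ if $v\in\Omega$ and kills $\chi_{v,K}$ if $v\notin\Omega$.
\end{thm}

Conjugation by $v$ is the partial conjugation with $K=\Gamma\setminus S_v$. So $r_\Omega$ sends every inner automorphism to conjugation by an element of $W(\Omega)$. This gives the following.

\begin{lem}\label{Inner}
If a product of partial conjugations with operating letters in $\Omega$ is inner, then it is conjugation by an element of $W(\Omega)$.
\end{lem}

We shall work in $\OO:=\Aut^0W/\Inn W$, which has finite index in $\Out W$, and we keep the symbol $\chi_{v,K}$ for the image of a partial conjugation. Let $\OO_\Omega\leq\OO$ be generated by the partial conjugations with operating letters in $\Omega$. Then $r_\Omega$ induces a retraction $\OO\to\OO_\Omega$. The group $T_v:=\OO_{\{v\}}$ is finite and abelian. In $\OO$ we have
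\begin{equation}\label{Complement}
\chi_{v,K}^{-1}=\chi_{v,K'},\qquad\text{where }K'=(\Gamma\setminus S_v)\setminus K .
\end{equation}
In particular $T_v$ is generated by the $\chi_{v,K}$ with $K\in\CC_v$, and any one of these may be omitted.

For a non-empty connected subgraph $C$, let $\partial C$ be the set of vertices outside $C$ which have a neighbor in $C$.

\begin{lem}\label{Boundary}
We have $C\in\CC_v$ if and only if $v\notin C$ and $\partial C\subseteq L_v$.
\end{lem}

\begin{proof}
We have $C\in\CC_v$ exactly when $C\cap S_v=\emptyset$ and $\partial C\subseteq S_v$. The first condition says that $v\notin C\cup\partial C$. The lemma follows, since $v\notin L_v$.
\end{proof}

For distinct non-adjacent vertices $u,v$, let $[u]_v$ be the member of $\CC_v$ which contains $u$. The next two lemmas are well known (cf.\ \cite{GPR,DW}).

\begin{lem}\label{Components}
Let $u,v$ be distinct and non-adjacent. Each $K\in\CC_v$ other than $[u]_v$ either belongs to $\Sh(u,v)$ or is contained in $[v]_u$.
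\end{lem}

\begin{proof}
Since $u\notin K\cup S_v$, the component $K$ misses $S_u$. So $K$ lies in some $L\in\CC_u$. If $L\neq K$, then $L$ contains a vertex of $\partial K\subseteq L_v$, and hence contains $v$.
\end{proof}

\begin{lem}\label{Commute}
The elements $\chi_{v,K}$ and $\chi_{u,L}$ of $\OO$ commute in each of the following cases:
\begin{enumerate}
\item $u\in S_v$;
\item $u\notin K$, $v\notin L$ and $K\cap L=\emptyset$;
\item $u\notin K$ and $K\cup\{v\}\subseteq L$.
\end{enumerate}
\end{lem}

\begin{proof}
In cases (1) and (2) both automorphisms fix $u$ and $v$. The two composites then agree on each vertex: in case (1) because $u$ and $v$ commute, and in case (2) because no vertex is moved by both. Case (3) follows from case (2) on applying \eqref{Complement} to $L$.
\end{proof}

\section{The groups $\OO_{\{u,v\}}$}\label{TwoLetters}

Here we describe the subgroup determined by two operating letters, and obtain from it homomorphisms of $\OO$ onto free products.

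\begin{prop}\label{Pair}
Let $u,v$ be distinct and non-adjacent.
\begin{enumerate}
\item The group $\OO_{\{u,v\}}$ is generated by the subgroups $\langle\chi_{u,C},\chi_{v,C}\rangle$, $C\in\Sh(u,v)$, which commute with one another, together with central elements. If $K\in\CC_v$ is neither shared nor equal to $[u]_v$, then $\chi_{v,K}$ is central in $\OO_{\{u,v\}}$.
\item For each $C\in\Sh(u,v)$ there is a homomorphism
\[
\pi_{u,v,C}\colon\OO\to\langle u\rangle*\langle v\rangle
\]
which kills $T_x$ for $x\notin\{u,v\}$ and has the following property. If $x\in\{u,v\}$, and $K$ is a union of members of $\CC_x$ containing neither $u$ nor $v$, then $\pi_{u,v,C}(\chi_{x,K})$ equals $x$ if $C\subseteq K$, and equals $1$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A\leq\Aut^0W$ be generated by the $\chi_{v,K}$ with $K\in\CC_v\setminus\{[u]_v\}$ and the $\chi_{u,L}$ with $L\in\CC_u\setminus\{[v]_u\}$. By \eqref{Complement}, $A$ maps onto $\OO_{\{u,v\}}$. By Lemma \ref{Components}, two such components $K$ and $L$ are disjoint unless $K=L\in\Sh(u,v)$. So (1) follows from Lemma \ref{Commute}.

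Each element of $A$ fixes $u$ and $v$, and conjugates every vertex by an element of $\langle u,v\rangle=\langle u\rangle*\langle v\rangle$. This free product has trivial center, so Lemma \ref{Inner} shows that $A$ contains no non-trivial inner automorphism. Hence $A\cong\OO_{\{u,v\}}$.

Choose $c\in C$. Since $\langle u,v,c\rangle=\langle u\rangle*\langle v\rangle*\langle c\rangle$, each $\phi\in A$ determines a unique $g_\phi\in\langle u,v\rangle$ with $\phi(c)=g_\phi^{-1}cg_\phi$. As $A$ fixes $\langle u,v\rangle$ pointwise, $g_{\phi\psi}=g_\phi g_\psi$. Let $\pi_{u,v,C}$ be the retraction $\OO\to\OO_{\{u,v\}}\cong A$ followed by $\phi\mapsto g_\phi$. It has the stated values.
\end{proof}

The following is immediate from Lemma \ref{Commute}(1) and Proposition \ref{Pair}(1).

\begin{cor}\label{Fail}
Let $K\in\CC_v$ and $L\in\CC_u$. If $\chi_{v,K}$ and $\chi_{u,L}$ do not commute in $\OO$, then $u,v$ is a SIL, and there is $D\in\Sh(u,v)$ with $K\in\{D,[u]_v\}$ and $L\in\{D,[v]_u\}$.
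\end{cor}

\section{The group $\OO$ when $\Gamma$ has no double SIL}\label{NoDoubleSection}

This section proves Theorem \ref{Main}(1). We attach a normal subgroup of $\OO$ to each piece, show that these subgroups commute, and then identify them. Throughout, $\Gamma$ has no double SIL.

Let $N$ be a tripod with legs $C_1,C_2,C_3$, the indices being read modulo $3$, and put $\Lambda_i=\Gamma_N\cap C_i$. Then $\partial C_i=N$, and Lemma \ref{Boundary} gives $\Lambda(C_i)=\Lambda_{i+1}\cup\Lambda_{i+2}$. So each leg is a SIL component and determines its tripod. Each $\Lambda_i$ is a clique, since two non-adjacent vertices of $\Lambda_i$ would share both $C_{i+1}$ and $C_{i+2}$. It follows that
\[
W(\Gamma_N)=A_1*A_2*A_3,\qquad A_i:=W(\Lambda_i)\text{ finite abelian and non-trivial.}
\]
We say that the legs \emph{belong} to $N$, and that a solitary component belongs to itself. Thus each SIL component belongs to exactly one piece.

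The next lemma says that only tripods allow different SIL components to interact.

\begin{lem}\label{Key}
Let $C$ be a SIL component, let $x\in\Lambda(C)$ and $y\in C$, and suppose that $D\in\Sh(x,y)$. Then $C$ and $D$ are legs of the same tripod.
\end{lem}

\begin{proof}
Both $C$ and $D$ lie in $\CC_x$. They are distinct, since $y\in C\setminus D$. A vertex of $\partial D$ lies in $L_x$, so it is not in $C$, and it is adjacent to $y\in C$. Therefore $\partial D\subseteq\partial C$.

Choose distinct non-adjacent $u,v\in\Lambda(C)$. If neither were in $D$, then Lemma \ref{Boundary} would give $D\in\Sh(u,v)$, and the pair would be a double SIL. So we may assume that $u\in D$. A vertex of $\partial C$ lies in $L_x$, so it is not in $D$, and it is adjacent to $u$. Therefore $\partial C\subseteq\partial D$.

Put $N=\partial C=\partial D$. Then $C$ and $D$ are components of $\Gamma\setminus N$, and $x$ lies in a third component $E$. The vertices $y\in C$, $u\in D$ and $x\in E$ are adjacent to every vertex of $N$. By Lemma \ref{Boundary}, each component of $\Gamma\setminus N$ other than $C$ and $E$ is shared by $x$ and $y$, so it equals $D$. Hence $N$ is a tripod.
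\end{proof}

For a piece $P$, let $Z_P\leq\OO$ be generated by the elements $\chi_{x,C}$, where $C$ belongs to $P$ and $x\in\Lambda(C)$.

\begin{prop}\label{Normal}
The subgroups $Z_P$ are normal in $\OO$ and commute with one another. Their product has finite index in $\OO$.
\end{prop}

\begin{proof}
Suppose that a generator $\chi_{x,C}$ of $Z_P$ fails to commute with $\chi_{y,L}$, where $L\in\CC_y$. By Corollary \ref{Fail}, $\Sh(x,y)$ consists of one component $D$, and either $C=D$ or $y\in C$. In both cases $D$ belongs to $P$, using Lemma \ref{Key} in the second. By Proposition \ref{Pair}(1), the commutator of the two elements lies in $\langle\chi_{x,D},\chi_{y,D}\rangle\leq Z_P$. So $Z_P$ is normal.

If $L$ is also a SIL component, belonging to a piece $P'$, then the same argument with the roles exchanged shows that $D$ belongs to $P'$. Thus $P=P'$. So the subgroups of distinct pieces commute.

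Finally, Lemma \ref{Commute}(1) and Proposition \ref{Pair}(1) show that the finite groups $T_v$ commute with one another modulo $\prod_PZ_P$. They generate $\OO$, so the quotient is finite.
\end{proof}

\begin{lem}\label{Identify}
For each piece $P$, the group $Z_P$ is generated by a subgroup $Z_P^*\cong W(\Gamma_P)$ and a finite central subgroup.
\end{lem}

\begin{proof}
\emph{Solitary components.} Let $P=C$ be solitary. By Lemma \ref{Commute}(1), the elements $\chi_{x,C}$ with $x\in\Lambda(C)\setminus\Gamma_C$ generate a finite central subgroup of $Z_P$. The assignment $x\mapsto\chi_{x,C}$ defines a homomorphism $W(\Gamma_C)\to\Aut^0W$. The image of $w$ conjugates the vertices of $C$ by $w$ and fixes all other vertices, including those of $\Gamma_C$.

Suppose that the image of $w$ is inner. By Lemma \ref{Inner} it is conjugation by an element of $W(\Gamma_C)$, and this element is central in $W(\Gamma_C)$. By the definition of $\Gamma_C$ that center is trivial. So $w$ commutes with each vertex $c\in C$. As $\langle\Gamma_C,c\rangle=W(\Gamma_C)*\langle c\rangle$, we get $w=1$. Thus $W(\Gamma_C)$ embeds in $\OO$, and we let $Z_P^*$ be its image.

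\emph{Tripods.} Let $P=N$ be a tripod, and let $v\in\Lambda_i$. We first check that $z_v:=\chi_{v,C_{i+1}\cup C_{i+2}}$ commutes with each generator $\chi_{y,C_j}$ of $Z_P$. If $y\in\Lambda_i$, use Lemma \ref{Commute}(1). If $y\notin\Lambda_i$ and $j\neq i$, use Lemma \ref{Commute}(3). If $j=i$, use Lemma \ref{Commute}(3) after writing $z_v^{-1}=\chi_{v,K}$ with $K\subseteq C_i$, as \eqref{Complement} allows. So the $z_v$ generate a finite central subgroup of $Z_P$.

Modulo this subgroup, $Z_P$ is generated by the image $Z_P^*$ of the homomorphism
\[
\alpha\colon G=A_1*A_2*A_3\to\Aut^0W,\qquad v\mapsto\chi_{v,C_{i+1}}\quad(v\in\Lambda_i).
\]
The automorphisms in $\alpha(G)$ preserve $G=W(\Gamma_N)$. By Lemma \ref{Inner}, it remains to show that $\alpha(g)$ does not restrict to an inner automorphism of $G$ when $g\neq1$. This follows from the presentation of Fouxe-Rabinovitch \cite{FR}, but a direct argument is short.

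Let $G$ act on the Bass--Serre tree of the star of groups with leaves $A_1,A_2,A_3$, trivial central group and trivial edge groups. For $\psi\in\alpha(G)$ let $p_i(\psi)$ be the unique vertex fixed by $\psi(A_i)$. These three vertices are distinct. Say that $i$ is \emph{in the middle for $\psi$} if $p_i(\psi)$ lies on the geodesic between the other two. This holds for at most one $i$, and it holds for no $i$ if $\psi$ is inner on $G$.

Suppose that $i$ is not in the middle for $\psi$, and let $1\neq a\in A_i$. Passing from $\psi$ to $\psi\alpha(a)$ leaves $p_i$ and $p_{i+2}$ unchanged, and moves $p_{i+1}$ by $\psi(a)^{-1}$. Before the move, the geodesics from $p_i$ to the other two vertices begin with the same edge. The element $\psi(a)$ fixes $p_i$ and fixes no edge. So $i$ is in the middle for $\psi\alpha(a)$.

By induction on length, if $g$ is a non-empty reduced word whose last syllable lies in $A_i$, then $i$ is in the middle for $\alpha(g)$. Hence $\alpha(g)$ is not inner on $G$.
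\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(1)]
By Proposition \ref{Normal} and Lemma \ref{Identify}, the subgroups $Z_P^*$ commute and generate a subgroup of finite index in $\OO$. Each has trivial center, so the subgroup that they generate is their direct product. This product is $W(\Gamma^\sharp)$.
\end{proof}

\section{The group $\OO$ when $\Gamma$ has a double SIL}\label{DoubleSection}

This section proves Theorem \ref{Main}(2). We find a connected family of undistorted abelian subgroups of $\OO$ such that every generator commutes with a non-trivial element of one of them.

A finitely generated group is \emph{thick of order at most one} \cite{BDM} if it has a uniformly unconstricted family of subsets, and a constant $\tau$, with two properties. The $\tau$-neighborhoods of the subsets cover the group. Any two of the subsets are joined by a finite chain in which consecutive $\tau$-neighborhoods have unbounded intersection. We only need to know that a family of spaces uniformly quasi-isometric to finitely many of the groups $\Z^k$, $k\geq2$, is uniformly wide, and so uniformly unconstricted.

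Thickness is a quasi-isometry invariant, and a thick group is not relatively hyperbolic \cite{BDM}. If the subsets are uniformly wide and form a \emph{tight} network, then the divergence is at most quadratic \cite{BD}. Tightness asks that the subsets be uniformly quasi-convex. It also asks that two subsets meeting a ball of radius $3\tau$ be joined by a chain of uniformly bounded length, whose consecutive coarse intersections are uniformly coarsely connected and pass uniformly close to the ball.

By a \emph{flat} we mean an undistorted free abelian subgroup of finite rank at least two. A family of flats is \emph{connected} if any two members are joined by a chain of members in which consecutive ones intersect non-trivially.

\begin{lem}\label{Criterion}
Let $G$ be generated by a finite set $S$, and let $\mathcal F$ be a non-empty finite connected family of flats in $G$. Suppose that each $s\in S$ commutes with a non-trivial element of some member of $\mathcal F$. Then $G$ is thick of order at most one and has at most quadratic divergence.
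\end{lem}

\begin{proof}
Take the cosets $gF$, with $g\in G$ and $F\in\mathcal F$, and take $\tau=1$. The cosets cover $G$, and they are uniformly wide and uniformly quasi-convex. Since $\mathcal F$ is connected, any two cosets through $g$ are joined by a chain. If $s$ commutes with $1\neq f\in F$, then $gf^j\in gF$ is adjacent to $gf^js=gsf^j\in gsF$ for every $j$. So the $1$-neighborhoods of $gF$ and $gsF$ have unbounded intersection. As $S$ generates $G$, any two cosets are joined by a chain, and $G$ is thick of order at most one.

The coarse intersection of two cosets is at finite Hausdorff distance from an intersection of conjugates of flats. The latter is a finitely generated group, so the former is coarsely connected. Up to left translation, only finitely many pairs of cosets meet a common ball of radius $3\tau$. Fixing one chain for each such pair gives the uniform bounds required for tightness.
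\end{proof}

The homomorphisms of Proposition \ref{Pair} let us recognize flats.

\begin{lem}\label{Flats}
Let $f_1,\dots,f_k\in\OO$ commute, where $k\geq2$. Suppose that there are homomorphisms $\pi_j=\pi_{u_j,v_j,C_j}$ with $\pi_j(f_i)=(u_jv_j)^{n_{ij}}$ for $1\leq i,j\leq k$, and that the matrix $(n_{ij})$ is non-singular. Then $\langle f_1,\dots,f_k\rangle$ is a flat.
\end{lem}

\begin{proof}
The homomorphism $(\pi_1,\dots,\pi_k)$ maps $\langle f_1,\dots,f_k\rangle$ isomorphically onto a subgroup of finite index in $\prod_j\langle u_jv_j\rangle\cong\Z^k$. This subgroup is undistorted in $\prod_j(\langle u_j\rangle*\langle v_j\rangle)$, and homomorphisms are Lipschitz.
\end{proof}

For an ordered double SIL $(u,v)$, define
\[
F(u,v):=\langle\chi_{u,C}\chi_{v,C}\mid C\in\Sh(u,v)\rangle .
\]
This is a flat, by Proposition \ref{Pair} and Lemma \ref{Flats}. Say that a flat $F$ \emph{serves} a vertex $x$ if $T_x$ has a generating set each of whose members commutes with a non-trivial element of $F$. By Proposition \ref{Pair}(1), $F(u,v)$ serves $u$ and $v$: each generator used there is central in $\OO_{\{u,v\}}$ or is supported on one shared component, and there is always a second shared component.

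For the next two lemmas, fix a double SIL $(u,v)$ with shared components $C_1,\dots,C_k$, and a vertex $x\notin\{u,v\}$. Put
\[
U=C_1\cup\dots\cup C_k,\qquad g_i=\chi_{u,C_i}\chi_{v,C_i}.
\]
We say that $x$ \emph{separates} $u$ from $v$ if they lie in two different members of $\CC_x$.

\begin{lem}\label{NotSeparating}
If $x$ does not separate $u$ from $v$, then $F(u,v)$ serves $x$.
\end{lem}

\begin{proof}
At most one member of $\CC_x$ meets $\{u,v\}$. So $T_x$ is generated by the $\chi_{x,K}$ for which $K\in\CC_x$ contains neither $u$ nor $v$. Fix such a $K$.

\emph{Case $x\in L_u\cap L_v$.} By Lemma \ref{Commute}(1), $\chi_{x,K}$ commutes with $g_1$.

\emph{Case $x\notin U\cup(L_u\cap L_v)$.} One of $u,v$ lies outside $S_x$; say $u$ does. Since $u\notin K$, the component $K$ misses $L_u$, which contains $\partial C_1$. So $K$ lies in $C_1$ or is disjoint from $C_1$. In either event $K\cap C_i=\emptyset$ for some $i\in\{1,2\}$. By Lemma \ref{Commute}(2), $\chi_{x,K}$ commutes with $g_i$.

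\emph{Case $x\in C_i$.} Here $[x]_u=[x]_v=C_i$. Apply Lemma \ref{Components} to the pairs $u,x$ and $v,x$. It shows that either $K\subseteq C_i$ or $K\in\CC_u\cap\CC_v$. Thus $K\cup\{x\}\subseteq U$. By Lemma \ref{Commute}(3), $\chi_{x,K}$ commutes with $\chi_{u,U}\chi_{v,U}=g_1\cdots g_k$.
\end{proof}

\begin{lem}\label{Separating}
If $x$ separates $u$ from $v$, then $F(u,v)$ belongs to a finite connected family of flats, one of which serves $x$.
\end{lem}

\begin{proof}
A common neighbor of $u$ and $v$ outside $S_x$ would put them in the same member of $\CC_x$. Hence $L_u\cap L_v\subseteq L_x$. By Lemma \ref{Boundary}, each $C_i$ not containing $x$ lies in $\CC_x$.

\emph{Case $x\notin U$.} Then $C_1,C_2\in\Sh(u,x)$, so $(u,x)$ is a double SIL, and $F(u,x)$ serves $x$. The elements
\[
g_1\in F(u,v),\qquad f=\chi_{u,C_2}\chi_{x,C_2}\in F(u,x)
\]
commute by Lemma \ref{Commute}(2). Under $(\pi_{u,v,C_1},\pi_{u,x,C_2})$ they map to $(uv,1)$ and $(1,ux)$. So $\langle g_1,f\rangle$ is a flat, and it meets both $F(u,v)$ and $F(u,x)$ non-trivially.

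\emph{Case $x\in U$.} Renumber so that $x\in C_1$, and put $B=[u]_x$. We have $B\neq[v]_x$, and $B$ is not contained in $[x]_v=C_1$ because $u\in B$. Lemma \ref{Components} gives $B\in\Sh(v,x)$. Also $C_2\in\Sh(v,x)$, and $C_2\neq B$. So $(v,x)$ is a double SIL, and $F(v,x)$ serves $x$. Put
\begin{align*}
a&=\chi_{u,C_1\cup C_2}\,\chi_{v,C_1\cup C_2}\in F(u,v),\\
b&=\chi_{v,B\cup C_2}\,\chi_{x,B\cup C_2}\in F(v,x),\\
h&=\chi_{u,C_2}\,\chi_{v,C_2}\,\chi_{x,C_2}.
\end{align*}
The element $a$ commutes with $\chi_{u,C_2}\chi_{v,C_2}\in F(u,v)$. Since $x\in C_1$, it commutes with $\chi_{x,C_2}$ by Lemma \ref{Commute}(3). So $a$ commutes with $h$. Likewise $b$ commutes with $\chi_{v,C_2}\chi_{x,C_2}\in F(v,x)$ and, since $u\in B$, with $\chi_{u,C_2}$. So $b$ commutes with $h$. By Proposition \ref{Pair}(2),
\begin{align*}
(\pi_{u,v,C_1},\pi_{u,v,C_2})&\colon\quad a\mapsto(uv,uv),\quad h\mapsto(1,uv),\\
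(\pi_{v,x,B},\pi_{v,x,C_2})&\colon\quad b\mapsto(vx,vx),\quad h\mapsto(1,vx).
\end{align*}
By Lemma \ref{Flats}, $\langle a,h\rangle$ and $\langle h,b\rangle$ are flats. The required chain is $F(u,v)$, $\langle a,h\rangle$, $\langle h,b\rangle$, $F(v,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
Fix a double SIL $(u,v)$. Let $\mathcal F$ consist of $F(u,v)$ and the flats supplied by Lemma \ref{Separating} for the vertices which separate $u$ from $v$. This family is finite and connected. By Lemmas \ref{NotSeparating} and \ref{Separating}, every vertex is served by one of its members. The groups $T_x$ generate $\OO$, so Lemma \ref{Criterion} applies to $\OO$. Its conclusions pass to $\Out W$, in which $\OO$ has finite index. Finally, $F(u,v)$ contains $\Z^2$.
\end{proof}

\section{Applications}\label{Applications}

We now deduce the classifications stated in the introduction, and then turn to $\Aut W$. Relative hyperbolicity is a quasi-isometry invariant \cite{Drutu}, so we may pass freely to subgroups of finite index.

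\begin{proof}[Proof of Theorem \ref{RelHyp}]
If $\Gamma$ has a double SIL, then $\Out W$ is thick, and so is not relatively hyperbolic. Otherwise $\Out W$ is commensurable with $\prod_PW(\Gamma_P)$, and each factor is infinite. With no pieces the product is trivial. With two or more, it is a direct product of two infinite groups, which is not relatively hyperbolic.

Suppose that there is exactly one piece. If it is a tripod, then the group is a free product of three non-trivial finite groups, which is infinite and virtually free. If it is a solitary component $C$, then the group is $W(\Gamma_C)$, which has finite index in $W(\Lambda(C))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Hyp}]
Word hyperbolic groups do not contain $\Z^2$, so (1) implies (2). A double SIL gives $\Z^2$ in $\Out W$, and an induced cycle of length four gives $\Z^2$ in $W(\Gamma^\sharp)$. So (2) implies (3), by Theorem \ref{Main}. A graph product of non-trivial finite groups is word hyperbolic if and only if its graph has no induced cycle of length four \cite{Meier}. So (3) implies (1). It is virtually free if and only if its graph has no induced cycle of length at least four \cite{LS}, and this gives the last statement.
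\end{proof}

Behrstock, Hagen and Sisto \cite{BHS} proved that an infinite right-angled Coxeter group is either thick or hyperbolic relative to a possibly empty collection of thick subgroups, and that one can decide which from the graph. If $W$ is a right-angled Coxeter group, then so is $W(\Gamma^\sharp)$. Theorem \ref{Main} therefore gives the following.

\begin{cor}\label{Alternative}
Let $W$ be a right-angled Coxeter group with $\Out W$ infinite. Then either $\Out W$ is thick, or it has a subgroup of finite index which is hyperbolic relative to a possibly empty collection of thick subgroups. There is an algorithm which decides, given $\Gamma$, which case holds.
\end{cor}

Word hyperbolicity of $\Aut W$ was characterized in \cite{GPR}. The relative version is a consequence of Theorem \ref{Main} for a larger graph.

\begin{cor}\label{AutCor}
If $\Gamma$ has a SIL, then $\Aut W$ is thick of order at most one and has at most quadratic divergence. Otherwise $\Aut W$ is commensurable with $W$. In particular, $\Aut W$ is relatively hyperbolic if and only if $\Gamma$ has no SIL and $W$ is relatively hyperbolic.
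\end{cor}

\begin{proof}
If there is no SIL, then $\Out W$ is finite. The group $\Inn W$ is isomorphic to a direct factor of $W$ of finite index, and the claim follows.

Suppose that there is a SIL. Form $\Gamma'$ by adding to $\Gamma$ a vertex $n$ adjacent to all of $V$ and an isolated vertex $c$, both of order two. Write $\OO'$ for the group $\OO$ of $\Gamma'$. For $v\in V$, the components of $\Gamma'\setminus S_v$ are $\{c\}$ and the members of $\CC_v$. Each of $\Gamma'\setminus S_n$ and $\Gamma'\setminus S_c$ is connected. By \eqref{Complement}, extending automorphisms by the identity on $n$ and $c$ defines a surjection $\Aut^0W\to\OO'$.

This map is injective, because only the identity of
\[
W(\Gamma')=(W\times\langle n\rangle)*\langle c\rangle
\]
centralizes both $n$ and $c$. A SIL of $\Gamma$ also shares $\{c\}$ in $\Gamma'$, so it is a double SIL there. Now apply Theorem \ref{Main}(2) to $\Gamma'$.
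\end{proof}

\appendix
\section{An example}\label{Example}

We illustrate Definition \ref{Sharp} with a family of graphs for which $\Gamma^\sharp$ can be prescribed. An analogous realization theorem for right-angled Artin groups is due to Wiedmer \cite{Wiedmer}.

\begin{prop}\label{Realize}
Every graph product of finite abelian groups is commensurable with $\Out W$ for some graph product $W$ of finite abelian groups. If the given group is a right-angled Coxeter group, then $W$ may be taken to be one too.
\end{prop}

\begin{proof}
Let the given group be $W(\Lambda)$. The finite case is trivial, so assume that $\Lambda$ is not a clique. Form $\Gamma$ by adding the following vertices, all of order two:
\begin{enumerate}
\item a vertex $\hat u$ for each $u\in\Lambda$, adjacent to $u$ and to every other $\hat v$;
\item a vertex $n$ adjacent to every vertex of $\Lambda$;
\item a vertex $c$ adjacent only to $n$.
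\end{enumerate}
The complements of the stars of $\hat u$, $n$ and $c$ are connected. For $u\in\Lambda$, the graph $\Gamma\setminus S_u$ has two components, namely $\{c\}$ and the rest.

Each vertex of a SIL has at least two components in the complement of its star. So the SILs are the non-adjacent pairs in $\Lambda$, and each shares only $C=\{c\}$. Thus there is no double SIL, $C$ is the only piece, and $\Lambda(C)=\Lambda$. By Theorem \ref{Main}(1), $\Out W(\Gamma)$ is commensurable with $W(\Lambda)$.
\end{proof}

Taking $\Lambda$ to be a pentagon with $m\equiv2$ gives a right-angled Coxeter group on twelve generators whose outer automorphism group is virtually a closed hyperbolic surface group. Taking $\Lambda$ from the examples of Dani and Thomas \cite{DT} gives outer automorphism groups with polynomial divergence of every degree. So the quadratic bound in Theorem \ref{Main}(2) has no counterpart in the absence of a double SIL.

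\end{document}
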